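\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{float}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\medbreak}
\def\dd{\hbox{-}}

\title{Even-hole-free graphs can need $4\omega/3$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em even-hole-free} if none of its induced cycles has even length. Chudnovsky and Seymour showed that
such a graph can be coloured with $2\omega-1$ colours, where $\omega$ is its clique number. Blow-ups of a five-cycle need
$\lceil 5\omega/4\rceil$ colours, and Huang, Zhou and Chang conjectured that this many always suffice.

We disprove the conjecture by a constant factor. For every $\omega$ we construct an even-hole-free graph with clique number
$\omega$ and chromatic number at least $\lfloor (4\omega+1)/3\rfloor$. We also give an even-hole-free graph with clique
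number four that is not five-colourable.
\end{abstract}

\section{Introduction}

Graphs here are finite, and have no loops or parallel edges. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic
number of $G$, the size of its largest clique, and the size of its largest stable set. An induced cycle with four or more
vertices is a {\em hole}, and $G$ is {\em even-hole-free} if all its holes have odd length.

How many colours does an even-hole-free graph need? The best general upper bound comes from the following theorem of
Chudnovsky and Seymour~\cite{CS}. It was conjectured by Reed, and first claimed in~\cite{ACHRS}.

\begin{thm}\label{bisimplicial}
In every non-null even-hole-free graph $G$, the neighbours of some vertex can be covered by two cliques. Consequently
$\chi(G)\le 2\omega(G)-1$.
\end{thm}

It is not known whether this bound is tight (see~\cite{CSHV,HZC}). The best lower bound has been $\lceil 5\omega/4\rceil$,
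obtained for even $\omega$ by replacing each vertex of a five-cycle by a clique of size $\omega/2$. Huang, Zhou and
Chang~\cite{HZC} conjectured that this is the truth (see also~\cite[Conjecture 1.1]{LSW}):

\begin{thm}\label{conj}
{\bf Conjecture:} If $G$ is even-hole-free then $\chi(G)\le \lceil 5\omega(G)/4\rceil$.
\end{thm}

There was good evidence for this. The bound holds for even-hole-free graphs with no induced six-vertex path, by a theorem of
Karthick and Maffray~\cite{KM}, and more generally for those with no induced seven-vertex path~\cite{HZC}. Chen, Xu and
Xu~\cite{CXX} proved it for even-hole-free graphs with no induced cap (a hole together with a vertex that has exactly two
neighbours in it, and they are adjacent). For those with no induced diamond, Kloks, M\"uller and Vu\v{s}kovi\'c~\cite{KMV}
proved the stronger bound $\omega+1$.

Nevertheless \ref{conj} is false, even asymptotically. Our main result is:

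\begin{thm}\label{mainthm}
For every integer $k\ge 1$ there is an even-hole-free graph $G$ with $\omega(G)=k$ and
$\chi(G)\ge \lfloor (4k+1)/3\rfloor$.
\end{thm}

This contradicts \ref{conj} for $k=8,11,12$ and for all $k\ge 14$. With one more step we obtain a counterexample with a much
smaller clique number:

\begin{thm}\label{four}
There is an even-hole-free graph $G$ with $36$ vertices such that $\omega(G)=4$ and $\chi(G)\ge 6$.
\end{thm}

The graphs of \ref{mainthm} need many colours because their stable sets are small, and so the conjecture also fails for
fractional colouring. More exactly:

\begin{thm}\label{stable}
For all integers $n,t\ge 1$:
\begin{itemize}
\item there is an even-hole-free graph $G$ with $(4n+2)t$ vertices, $\omega(G)=3t$ and $\alpha(G)\le n+1$; and
\item there is an even-hole-free graph $G$ with $41t$ vertices, $\omega(G)=8t$ and $\alpha(G)\le 4$.
\end{itemize}
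\end{thm}

The fractional chromatic number of $G$ is at least $|V(G)|/\alpha(G)$. In the first statement this ratio tends to
$4\omega(G)/3$ as $n$ grows, even when $\omega(G)=3$. In the second, $\chi(G)\ge 41t/4>10t$, so \ref{conj} fails for graphs
with $\alpha(G)\le 4$, and hence for graphs with no induced nine-vertex path. The number four is best possible here: a graph
with $\alpha(G)\le 3$ has no induced seven-vertex path, and so the theorem of~\cite{HZC} applies to it.

We do not improve the upper bound in \ref{bisimplicial}, and so we do not determine the optimal bound. The right coefficient
of $\omega$ lies between $4/3$ and $2$; and when $\omega=4$, the largest possible chromatic number is six or seven.

\section{Preliminaries, and a sketch of the construction}

Two disjoint sets of vertices are {\em complete} to each other if all possible edges between them are present. A path is
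{\em odd} or {\em even} according to the parity of its number of edges. A vertex is {\em simplicial} if its neighbours are
pairwise adjacent. A simplicial vertex belongs to no hole, and is not an internal vertex of any induced path.

A {\em blow-up} of a graph $H$ is obtained by replacing each vertex $v$ by a clique $K_v$, possibly empty. These cliques are
pairwise disjoint; and for distinct $u,v$, the set $K_u$ is complete to $K_v$ if $uv\in E(H)$, and otherwise there are no
edges between them. We need two standard observations.

\begin{thm}\label{blowup}
Let $G$ be a blow-up of $H$, and let $P$ be a hole of $G$, or an induced path of $G$ with at least three vertices. Then $P$ has
at most one vertex in each $K_v$, and the corresponding vertices of $H$ induce a graph isomorphic to $P$. In particular, if
$H$ is even-hole-free then so is $G$.
\end{thm}
\Proof
Two vertices of the same set $K_v$ are adjacent, and every other vertex is adjacent to both of them or to neither. No two
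vertices of $P$ have this property in $P$. This gives the first assertion, and the others follow. This proves
\ref{blowup}.~\bbox

\begin{thm}\label{glue}
Let $G$ be the union of two even-hole-free graphs $G_1,G_2$, where $V(G_1)\cap V(G_2)=\{x,y\}$ and $x,y$ are distinct and
nonadjacent in both. Suppose that every induced path between $x,y$ in $G_1$ is odd, and every induced path between $x,y$ in
$G_2$ is even. Then $G$ is even-hole-free.
\end{thm}
\Proof
Let $C$ be a hole of $G$ contained in neither of $G_1,G_2$. Then deleting $x,y$ disconnects $C$. Hence $C$ is the union of two
induced paths between $x,y$, one in $G_1$ and one in $G_2$, and so it has odd length. This proves \ref{glue}.~\bbox

Here is the idea. Take a blow-up of a four-vertex path, with cliques $X,A,B,Y$ in order. A colour that appears in both $X$ and
$Y$ cannot appear in the clique $A\cup B$, so if colours are scarce then $X,Y$ share only a limited number of them. Thus $X,Y$
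behave to some extent as if they were complete to each other, although they lie in no common clique.

Now add a clique $A'\cup B'$ complete to $X\cup Y$. The set $A'\cup B'\cup X\cup Y$ may have many more than $\omega$ vertices,
and yet few colours are repeated in it. So we can use this set in place of $A\cup B$, and start again: we add a clique $X'$
complete to $A'\cup X$, and a clique $Y'$ complete to $B'\cup Y$. Every induced path from $X'$ to $Y'$ is still odd, and
therefore the step can be repeated indefinitely without making an even hole. If all the cliques have size $\omega/3$, and
fewer than $4\omega/3$ colours are available, then the number of shared colours goes down at every step, which is eventually
impossible.

The first step is a weighted form of the familiar fact that subdividing an edge twice increases $\alpha$ by exactly
one~\cite{Poljak}. In the proof of \ref{four} we replace edges of a complete graph by subgraphs whose ends must receive
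different colours, an idea that goes back to Haj\'os~\cite{Hajos}.

\section{Ladders}

Take distinct vertices $a_i,b_i,x_i,y_i$ for each integer $i\ge 0$. Let $F_0$ be the path $x_0\dd a_0\dd b_0\dd y_0$. For
$i\ge 1$, let $F_i$ be the six-vertex graph that is the union of the four triangles
$$\{a_i,b_i,x_{i-1}\},\quad \{a_i,b_i,y_{i-1}\},\quad \{a_i,x_{i-1},x_i\},\quad \{b_i,y_{i-1},y_i\}.$$
For $n\ge 0$, the {\em ladder} $L_n$ is the graph $F_0\cup F_1\cup\cdots\cup F_n$. Note that $x_i,y_i$ are nonadjacent for
each $i$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \i in {0,1,2,3}{
  \node[inner sep=1.5pt,fill=black,circle,label=above:{$x_{\i}$}] (x\i) at (3*\i,1.6) {};
  \node[inner sep=1.5pt,fill=black,circle,label=below:{$y_{\i}$}] (y\i) at (3*\i,-1.6) {};
  \node[inner sep=1.5pt,fill=black,circle,label=right:{$a_{\i}$}] (a\i) at (3*\i-1.2,.55) {};
  \node[inner sep=1.5pt,fill=black,circle,label=right:{$b_{\i}$}] (b\i) at (3*\i-1.2,-.55) {};
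  \draw (x\i)--(a\i)--(b\i)--(y\i);
}
\foreach \i/\j in {0/1,1/2,2/3}{
  \draw (x\i)--(x\j);
  \draw (y\i)--(y\j);
  \draw (x\i)--(a\j)--(y\i)--(b\j)--(x\i);
}
\end{tikzpicture}
\caption{The ladder $L_3$.}
\end{figure}

\begin{thm}\label{ladder}
For every $n\ge 0$, the graph $L_n$ is even-hole-free, and every induced path of $L_n$ between $x_n,y_n$ is odd.
\end{thm}
\Proof
We use induction on $n$. Both statements are clear when $n=0$, so let $n\ge 1$.
\\
\\
(1) {\em $F_n$ has no hole, and every induced path of $F_n$ between $x_{n-1},y_{n-1}$ has length two.}
\\
\\
The vertices $x_n,y_n$ are simplicial in $F_n$, so they belong to no hole of $F_n$ and to no such path. Of the four other
vertices of $F_n$, every two are adjacent except for $x_{n-1},y_{n-1}$. This proves (1).

\bigskip

The graphs $L_{n-1}$ and $F_n$ have only the vertices $x_{n-1},y_{n-1}$ in common, and their union is $L_n$. So $L_n$ is
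even-hole-free, by (1), \ref{glue} and the inductive hypothesis.

Now let $P$ be an induced path of $L_n$ between $x_n,y_n$. Let $p,q$ be the neighbours in $P$ of $x_n,y_n$ respectively.
Thus $p\in\{a_n,x_{n-1}\}$ and $q\in \{b_n,y_{n-1}\}$. If $p,q$ are adjacent then $P$ has length three. Otherwise $p=x_{n-1}$
and $q=y_{n-1}$. In that case $a_n,b_n\notin V(P)$, since they are adjacent to $x_n,y_n$ respectively and $P$ is induced. So
deleting the ends of $P$ leaves an induced path of $L_{n-1}$ between $x_{n-1},y_{n-1}$. This path is odd, by the inductive
hypothesis, and therefore so is $P$. This proves \ref{ladder}.~\bbox

\section{Cliques and stable sets in a blown-up ladder}

Let $G$ be a blow-up of $L_n$. By \ref{blowup} and \ref{ladder}, $G$ is even-hole-free. From now on, $A_i,B_i,X_i,Y_i$ denote
the cliques that replace $a_i,b_i,x_i,y_i$, and we set $X_{-1}=Y_{-1}=\emptyset$. For $0\le i\le n$ let
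$$U_i=A_i\cup B_i\cup X_{i-1}\cup Y_{i-1},$$
and let $U=U_0\cup\cdots\cup U_n$. The sets $U_i$ are pairwise disjoint, and $U=V(G)\setminus (X_n\cup Y_n)$.

\begin{thm}\label{cliques}
$\omega(G)$ is the maximum, over $0\le i\le n$, of the sizes of the four sets
$$A_i\cup B_i\cup X_{i-1},\quad A_i\cup B_i\cup Y_{i-1},\quad A_i\cup X_{i-1}\cup X_i,\quad B_i\cup Y_{i-1}\cup Y_i.$$
\end{thm}
\Proof
All these sets are cliques. For $i\ge 1$, no edge joins $V(L_{i-1})\setminus V(F_i)$ to $V(F_i)\setminus V(L_{i-1})$; so, by
induction, every clique of $L_n$ is a clique of some $F_i$. The maximal cliques of $F_0$ are its three edges, and for $i\ge 1$
those of $F_i$ are the four triangles that define it. Hence every clique of $G$ is contained in one of the sets listed. This
proves \ref{cliques}.~\bbox

A stable set can have two vertices in $U_i$, but we show next that it has at most one on average.

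\begin{thm}\label{count}
Let $S$ be a stable set of $G$. Then $|S\cap U|\le n+1$; and if $S$ meets both $X_n$ and $Y_n$, then $|S\cap U|\le n$.
\end{thm}
\Proof
For $-1\le i\le n$, let $s_i=1$ if $S$ meets both $X_i$ and $Y_i$, and $s_i=0$ otherwise. Thus $s_{-1}=0$.
\\
\\
(1) {\em $|S\cap U_i|+s_i\le 1+s_{i-1}$ for $0\le i\le n$.}
\\
\\
Suppose first that $s_i=1$. Since $A_i\cup X_{i-1}$ is complete to $X_i$, and $B_i\cup Y_{i-1}$ is complete to $Y_i$, it
follows that $S\cap U_i=\emptyset$, and the claim holds. Now suppose that $s_i=0$. Since $U_i$ is the union of two cliques,
$|S\cap U_i|\le 2$. If two distinct vertices of $U_i$ are nonadjacent, then one is in $X_{i-1}$ and the other is in
$Y_{i-1}$; so if $|S\cap U_i|=2$ then $s_{i-1}=1$. This proves (1).

\bigskip

Summing (1) over $0\le i\le n$ gives $|S\cap U|+s_n\le n+1$. This proves \ref{count}.~\bbox

\section{Using the ladders}

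It remains to choose the sizes of the cliques. We begin with the main theorem.

\bigskip

\noindent{\bf Proof of \ref{mainthm}.}\ \
Let $f=\lfloor (4k+1)/3\rfloor$, $t=\lfloor k/3\rfloor$ and $n=2f$. Let $G$ be the blow-up of $L_n$ with the following sizes,
for $0\le i\le n$.
\begin{center}
\begin{tabular}{c|ccccc|c}
$k$ & $|A_i|$ & $|B_i|$ & $|X_i|$, $i$ even & $|X_i|$, $i$ odd & $|Y_i|$ & $f$\\ \hline
$3t$ & $t$ & $t$ & $t$ & $t$ & $t$ & $4t$\\
$3t+1$ & $t+1$ & $t$ & $t$ & $t$ & $t$ & $4t+1$\\
$3t+2$ & $t+1$ & $t$ & $t+1$ & $t$ & $t+1$ & $4t+3$
\end{tabular}
\end{center}
Then $G$ is even-hole-free. Each set listed in \ref{cliques} has size at most $k$. (In the last row this uses that
$|X_{i-1}|+|X_i|\le 2t+1$.) Also $|A_1\cup B_1\cup Y_0|=k$, and so $\omega(G)=k$.

Let $1\le i\le n$. In the first two rows $|U_i|=f$. In the last row, $|U_i|=f$ if $i$ is odd, and $|U_i|=f-1$ if $i$ is even.
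So in every case $|U_{2j-1}|+|U_{2j}|\ge 2f-1$ for $1\le j\le f$, and therefore
$$|U|\ge f(2f-1)>(f-1)(2f+1)=(f-1)(n+1).$$
By \ref{count}, $U$ cannot be covered by $f-1$ stable sets, and so $\chi(G)\ge f$. This proves \ref{mainthm}.~\bbox

\noindent{\bf Proof of \ref{stable}.}\ \
For the first statement, take the blow-up of $L_n$ in which $X_n=Y_n=\emptyset$ and all the other cliques have size $t$. It is
even-hole-free and has $(4n+2)t$ vertices. Its clique number is $3t$ by \ref{cliques}; and since its vertex set is $U$, its
stable sets have size at most $n+1$ by \ref{count}.

For the second, take the blow-up $G$ of $L_3$ with the following sizes.
\begin{center}
\begin{tabular}{c|cccc|c}
$i$ & $|A_i|$ & $|B_i|$ & $|X_i|$ & $|Y_i|$ & $|U_i|$\\ \hline
$0$ & $4t$ & $4t$ & $4t$ & $4t$ & $8t$\\
$1$ & $2t$ & $2t$ & $2t$ & $2t$ & $12t$\\
$2$ & $3t$ & $3t$ & $3t$ & $3t$ & $10t$\\
$3$ & $5t$ & $0$ & $0$ & $0$ & $11t$
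\end{tabular}
\end{center}
Then $G$ is even-hole-free, and $|V(G)|=|U|=41t$. By \ref{cliques}, $\omega(G)=8t$; and by \ref{count}, $\alpha(G)\le 4$.
This proves \ref{stable}.~\bbox

Finally we put three short ladders together.

\bigskip

\noindent{\bf Proof of \ref{four}.}\ \
Let $H$ be the blow-up of $L_1$ in which $A_0,B_0,X_0,Y_0$ have size two and $A_1,B_1,X_1,Y_1$ have size one. We call the
vertex of $X_1$ and the vertex of $Y_1$ the {\em ends} of $H$, and we call the set $U$ of its ten other vertices its
{\em interior}. By \ref{cliques}, $\omega(H)=4$. By \ref{blowup} and \ref{ladder}, $H$ is even-hole-free, and every induced
path between its ends is odd.
\\
\\
(1) {\em In every colouring of $H$ with five colours, the ends of $H$ have different colours.}
\\
\\
By \ref{count}, each colour appears at most twice in $U$, and a colour used on both ends appears at most once in $U$. Since
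$|U|=10$, there is no colour of the second kind. This proves (1).

\bigskip

Let $J$ be the graph consisting of a triangle $T$ and three pairwise nonadjacent vertices $v_1,v_2,v_3$, each adjacent to every
vertex of $T$. For $1\le i<j\le 3$, add to $J$ a copy $H_{ij}$ of $H$ with ends $v_i,v_j$, using ten new vertices for its
interior, and add no other edges. Let $G$ be the resulting graph; it has $36$ vertices. Every clique of $G$ is contained in
$J$ or in one of the copies, and so $\omega(G)=4$.

Suppose that $G$ can be coloured with five colours. By (1), $v_1,v_2,v_3$ have three different colours, and $T$ needs three
more, which is impossible. So $\chi(G)\ge 6$, and it remains to show:
\\
\\
(2) {\em $G$ is even-hole-free.}
\\
\\
Let $C$ be a hole of $G$. We may assume that $C$ is not contained in any $H_{ij}$. Hence, whenever $C$ meets the interior of
$H_{ij}$, the intersection of $C$ with $H_{ij}$ is an induced path between $v_i,v_j$, and so is odd. Let $m$ be the number of
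copies whose interiors meet $C$. Since $v_1,v_2,v_3$ are simplicial in $J$, there is no hole in $J$, and so $m\ge 1$.

If $m=1$, then $C$ is the union of an odd path and an induced path of $J$ between two of $v_1,v_2,v_3$. The latter has length
two, so $C$ has odd length. If $m\ge 2$, then $C$ contains all of $v_1,v_2,v_3$, and hence contains no vertex of $T$, since
such a vertex would have three neighbours in $C$. It follows that $m=3$ and $C$ is the union of three odd paths, and again it
has odd length. This proves (2), and hence proves \ref{four}.~\bbox

We remark that no other choice of sizes makes \ref{count} yield a coefficient larger than $4/3$. In a blow-up $G$ of $L_n$,
every vertex of $U$ belongs to exactly three of the $4(n+1)$ cliques listed in \ref{cliques}, and so
$|U|\le \frac43(n+1)\omega(G)$. We do not know whether every even-hole-free graph $G$ satisfies
$\chi(G)\le \lceil 4\omega(G)/3\rceil$. By \ref{mainthm} and \ref{four}, that bound would be attained when $\omega(G)=4$, and
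whenever $\omega(G)$ is congruent to $0$ or $2$ modulo three.

\end{document}
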